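\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}
\newtheorem{Hyp}{Assumption}
\newtheorem{Th}{Theorem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EK}{\mathcal{E}_K}
\newcommand{\HK}{\mathcal{H}_K}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Wild bootstrap two-sample tests for Poisson processes:\\ an elementary proof of the power bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fromont, Laurent and Reynaud-Bouret compared the intensities of two Poisson processes by kernel tests with wild bootstrap critical values. They bounded the probability of second kind error under a bias-variance condition that depends logarithmically on the level. We give a short, self-contained proof of this theorem. The logarithm originally came from an exponential inequality for Rademacher chaos, based on hypercontractivity. Here it comes from a few lines of induction that use only $\cosh x\leq e^{x^2/2}$ and the triangle inequality. The power bound then follows by taking $\LL^2$-norms in one pointwise inequality. We recover the results for single, reproducing and aggregated kernels, with no additional assumption and with explicit constants.
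\end{abstract}

\section{Introduction}

Let $\nu$ be a non-atomic $\sigma$-finite measure on a measurable space $\X$, and let $n>0$. Two independent Poisson processes $N^1$ and $N^{-1}$ are observed on $\X$, with mean measures $nf\,d\nu$ and $ng\,d\nu$. The problem is to test $(H_0)$ ``$f=g$'' against $(H_1)$ ``$f\neq g$''.

Fromont, Laurent and Reynaud-Bouret \cite{FLR} label each point by the sign of its process, compute a quadratic form in these signs, and calibrate it by drawing new signs at random. Their main result, Theorem~1 of \cite{FLR}, states that this level $\alpha$ test has power at least $1-\beta$ once $\int(f-g)^2d\nu$ exceeds a bias term plus a variance term of order $\ln(2/\alpha)$. Their oracle inequalities and adaptive rates are deduced from it. The proof has three probabilistic parts. The conditional law of the signs is identified through Laplace functionals. The random critical value is replaced by one of its own quantiles, to which the statistic is compared by a variance computation. This quantile of a quantile is then controlled through \cite[Corollary 3.2.6]{PG}, an exponential inequality for Rademacher chaos that rests on Bonami's hypercontractivity theorem \cite{Bonami}.

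Later analyses of resampling kernel tests, such as \cite{KBW}, \cite{Schrab} and \cite{HS}, keep this treatment of the critical value. The two moments method of Kim, Balakrishnan and Wasserman \cite{KBW} needs no exponential inequality, but it gives $\alpha^{-1/2}$ in place of $\ln(2/\alpha)$. This is too weak for the oracle inequalities of \cite{FLR}, which involve many tests at small levels.

The exponential inequality itself has several other proofs. Major \cite{Major} obtains it from moment estimates, and Cortinovis and Kressner \cite{CK} from logarithmic Sobolev inequalities. It is also a consequence of the Hanson--Wright inequality \cite{HW}, which Rudelson and Vershynin \cite{RV} prove by decoupling and Gaussian comparison. The simplest argument that we know, and the closest to ours, is due to Ziemann \cite{Ziemann}; see also Sk\'orski \cite{Skorski}. It integrates out one variable at a time with the sub-Gaussian bound and replaces that variable by a Gaussian one. It then diagonalizes the resulting Gaussian form and estimates a product of chi-square Laplace transforms.

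Our proof rests on two observations. The first is that only the opening step of Ziemann's argument is needed. Averaging over one sign leaves a quadratic form in the remaining signs, and the Euclidean norm of the coefficients drops by enough to pay for the step. An induction therefore closes at once, without hypercontractivity, decoupling, Gaussian variables or eigenvalues. The inequality so obtained is classical, but we have not seen this proof of it. The second observation is that the critical value may be left random. On the acceptance event, the mean of the statistic is at most the sum of two variables with known second moments, and Minkowski's inequality concludes. In addition, we generate the data as a Poisson number of i.i.d.\ signed points, so that the level can be read off directly. The tests, the variance identity, the polarization step and the Bonferroni argument are those of \cite{FLR}. They are written out here in full, and no proof relies on any of the works cited.

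Section~\ref{single} treats single kernels and contains Theorems~1 and~2 of \cite{FLR}. Section~\ref{multiple} treats aggregation and contains their Theorems~3 and~4. The proofs are gathered in Section~\ref{proofs}. We do not revisit the Monte Carlo approximation of the quantiles, nor the bias estimates that turn the oracle inequalities into separation rates.

\smallskip

Throughout, $s=f+g$ and $\delta=f-g$. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\LL^2(\X,d\nu)$, $\norm{\cdot}_1$ for the norm of $\LL^1(\X,d\nu)$, and $\norm{\cdot}_\infty$ for the supremum norm. We set aside the case $\norm{s}_1=0$, in which no point is ever observed, and we keep the standing assumptions of \cite{FLR}.

\begin{Hyp}\label{H1}
$\norm{s}_1<+\infty$.
\end{Hyp}

\begin{Hyp}\label{H2}
$\norm{s}_\infty<+\infty$.
\end{Hyp}

\section{Single kernel tests with wild bootstrap critical values}\label{single}

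\subsection{Test statistics}\label{stat}

We use the textbook construction of a finite Poisson process (see \cite{Kingman}). Let $M$ be a Poisson variable with mean $\tau=n\norm{s}_1$. Independently of $M$, let $(X_i,\eta_i)_{i\geq1}$ be i.i.d.\ in $\X\times\{-1,1\}$, with
\begin{equation}\label{law}
\tau\,\P(X_1\in dx,\ \eta_1=1)=nf(x)\,d\nu_x,\qquad
\tau\,\P(X_1\in dx,\ \eta_1=-1)=ng(x)\,d\nu_x.
\end{equation}
Take disjoint subsets of $\X\times\{-1,1\}$ with probabilities $p_1,\dots,p_k$, and count the first $M$ pairs falling in each. The joint generating function of these counts is
$\E[(1+\sum_jp_j(z_j-1))^M]=\prod_je^{\tau p_j(z_j-1)}$, so they are independent Poisson variables with means $\tau p_j$. We may therefore take for $N^{1}$ and $N^{-1}$ the points $X_i$, $i\leq M$, of sign $1$ and $-1$ respectively. The pooled sample is $N=(M,X_1,\dots,X_M)$.

Let $K:\X^2\to\R$ be a symmetric measurable kernel with the following property.

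\begin{Hyp}\label{H3}
$B_K:=\int_{\X^2}K^2(x,x')s(x)s(x')\,d\nu_x\,d\nu_{x'}<+\infty$.
\end{Hyp}

The test statistic is
\[
\hat T_K=\sum_{i\neq j\leq M}K(X_i,X_j)\,\eta_i\eta_j .
\]
Since $|\delta|\leq s$, the integral $K[\delta](x)=\int_\X K(x,x')\delta(x')\,d\nu_{x'}$ converges absolutely for $s\,d\nu$-almost every $x$. We set it to $0$ wherever it does not, and we define
\[
\EK=n^2\langle K[\delta],\delta\rangle,\qquad A_K=\int_\X K[\delta]^2\,s\,d\nu .
\]
Both are finite by the Cauchy--Schwarz inequality. Three families of kernels are studied in \cite{FLR}.

\smallskip

\emph{[Projection kernel case]} $K(x,x')=\sum_{\lambda\in\Lambda}\varphi_\lambda(x)\varphi_\lambda(x')$, where $(\varphi_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of a closed subspace $S$ of $\LL^2(\X,d\nu)$. If $\Lambda$ is infinite, $\sum_\lambda\varphi_\lambda^2$ is assumed bounded. Here $K[\delta]$ is the orthogonal projection $\Pi_S\delta$.

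\smallskip

\emph{[Approximation kernel case]} $\nu$ is the Lebesgue measure on $\X=\R^d$ and $K(x,x')=k_h(x-x')$. Here $k\in\LL^2(\R^d)$ is even, $h\in(0,\infty)^d$, and $k_h(x)=k(x_1/h_1,\dots,x_d/h_d)/\prod_ih_i$, so that $K[\delta]=k_h*\delta$.

\smallskip

\emph{[Reproducing kernel case]} $K$ is the kernel of a reproducing kernel Hilbert space $\HK$, as in \cite{Gretton}. For bounded $K$, the embedding $m_f\in\HK$ is defined by $\langle m_f,\phi\rangle_{\HK}=\int\phi f\,d\nu$ for all $\phi\in\HK$, and $m_g$ likewise. Then $K[\delta]=m_f-m_g$ and $\EK=n^2\norm{m_f-m_g}_{\HK}^2$.

\subsection{Critical values}

Let $(\e_i)_{i\geq1}$ be i.i.d.\ uniform signs, independent of the data, and let
\[
\hat T_K^\e=\sum_{i\neq j\leq M}K(X_i,X_j)\,\e_i\e_j .
\]
For $\alpha\in(0,1)$, a $(1-\alpha)$ quantile of a variable $Y$ is any number $q$ such that $\P(Y>q)\leq\alpha\leq\P(Y\geq q)$. Let $q^{(N)}_{K,1-\alpha}$ be any measurable choice of such a quantile for $\hat T_K^\e$ given $N$. The test is
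\[
\Phi_{K,\alpha}=\1\big\{\hat T_K>q^{(N)}_{K,1-\alpha}\big\}.
\]

The critical value is controlled by the next proposition. For a real symmetric $\ell\times\ell$ matrix $a$ with zero diagonal, put
\[
Q_a=\sum_{i\neq j}a_{ij}\e_i\e_j,\qquad |a|=\Big(\sum_{i\neq j}a_{ij}^2\Big)^{1/2}.
\]

\begin{Prop}\label{signs}
If $|a|\leq1/4$, then $\E[e^{Q_a}]\leq e^{|a|}$. Consequently, for every $a$, each $(1-\alpha)$ quantile of $Q_a$ is at most $(1+4\ln(1/\alpha))\,|a|$.
\end{Prop}

\subsection{Errors of the first and second kind}

Under $(H_0)$, by \eqref{law}, the $\eta_i$ are i.i.d.\ uniform signs independent of $N$. Thus $\hat T_K$ and $\hat T_K^\e$ have the same law given $N$, and $\Phi_{K,\alpha}$ is of level $\alpha$. All our statements on the second kind error come from one inequality.

\begin{Prop}\label{power}
For every $\alpha\in(0,1)$ and every symmetric kernel $K$ satisfying Assumption~\ref{H3},
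\[
\EK\,\sqrt{\P(\Phi_{K,\alpha}=0)}\ \leq\ 2n^{3/2}\sqrt{A_K}+4\ln(2/\alpha)\,n\sqrt{B_K}.
\]
\end{Prop}

\begin{Th}\label{main}
Let $\alpha,\beta\in(0,1)$, let $K$ be a symmetric kernel satisfying Assumption~\ref{H3}, and let $C_K\geq B_K$. Then $\P(\Phi_{K,\alpha}=0)\leq\beta$ whenever
\begin{equation}\label{cond}
\norm{\delta}^2>\inf_{r>0}\left[\norm{\delta-r^{-1}K[\delta]}^2+\frac{8\ln(2/\alpha)}{nr\sqrt\beta}\sqrt{C_K}\right]+\frac{4\norm{s}_\infty}{\beta n}.
\end{equation}
The following values of $C_K$ are admissible:
\begin{itemize}
\item $\norm{s}_\infty^2D$ in the [Projection kernel case], if $\dim S=D<+\infty$;
\item $\norm{s}_\infty\norm{s}_1D$ in the [Projection kernel case], if $\sum_\lambda\varphi_\lambda^2\leq D$ on $\X$;
\item $\norm{s}_\infty\norm{s}_1\norm{k}^2/\prod_{i=1}^dh_i$ in the [Approximation kernel case].
\end{itemize}
\end{Th}

\emph{Comments.}

1. The condition of \cite[Theorem 1]{FLR} is
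\begin{equation}\label{condFLR}
\norm{\delta}^2\geq\inf_{r>0}\left[\norm{\delta-r^{-1}K[\delta]}^2+\frac{4+2\sqrt2\,\kappa\ln(2/\alpha)}{nr\sqrt\beta}\sqrt{C_K}\right]+\frac{8\norm{s}_\infty}{\beta n},
\end{equation}
for an unspecified absolute constant $\kappa$. With $\kappa=2\sqrt2$ it implies \eqref{cond}, including the strict inequality, because $\norm{s}_\infty>0$. So Theorem~\ref{main} contains that result. One can even take $\kappa=2$; see the comment that ends Section~\ref{proofs}.

2. For the second value of $C_K$, \cite{FLR} takes $D=\sup_{x,x'}\sum_\lambda|\varphi_\lambda(x)\varphi_\lambda(x')|$, which satisfies our hypothesis, and imposes a further integrability condition. That condition is not needed.

\begin{Th}\label{rkhs}
Let $\alpha,\beta\in(0,1)$. In the [Reproducing kernel case], assume that $K(x,x)\leq\kappa_0$ for all $x$. Then $\P(\Phi_{K,\alpha}=0)\leq\beta$ whenever
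\[
\norm{m_f-m_g}_{\HK}^2>\frac{\kappa_0\norm{s}_1}{n}\left(\frac4\beta+\frac{8\ln(2/\alpha)}{\sqrt\beta}\right).
\]
\end{Th}

\emph{Comment.} If $f$ and $g$ are probability densities, then $\norm{s}_1=2$ and we obtain \cite[Theorem 2]{FLR}, again with $\kappa=2\sqrt2$.

\section{Multiple tests}\label{multiple}

\subsection{Description of the aggregated test}

Let $(K_m)_{m\in\M}$ be a finite or countable family of symmetric kernels satisfying Assumption~\ref{H3}, with weights $w_m>0$ such that $\sum_me^{-w_m}\leq1$. For $v>0$, let
\begin{equation}\label{largest}
q^{(N)}_{m,1-v}=\inf\big\{t\in\R:\ \P(\hat T^\e_{K_m}>t\mid N)<v\big\}.
\end{equation}
For $v<1$, this is the largest $(1-v)$ quantile of $\hat T^\e_{K_m}$ given $N$. Define
\[
G(u)=\P\Big(\exists m\in\M:\ \hat T^\e_{K_m}>q^{(N)}_{m,1-ue^{-w_m}}\ \Big|\ N\Big),
\qquad u_\alpha=\sup\{u>0:\ G(u)\leq\alpha\}.
\]
The supremum is finite, since $G(u)=1$ as soon as $u>e^{w_m}$ for some $m$. The aggregated test of \cite{FLR} is
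\[
\Phi_\alpha=\1\Big\{\exists m\in\M:\ \hat T_{K_m}>q^{(N)}_{m,1-u_\alpha e^{-w_m}}\Big\}.
\]

\subsection{An oracle type condition}

\begin{Th}\label{oracle}
Let $\alpha,\beta\in(0,1)$, and let $C_{K_m}\geq B_{K_m}$ for each $m$. The test $\Phi_\alpha$ is of level $\alpha$, and $\P(\Phi_\alpha=0)\leq\beta$ whenever
\[
\norm{\delta}^2>\inf_{m\in\M,\ r>0}\left[\norm{\delta-r^{-1}K_m[\delta]}^2+\frac{8(\ln(2/\alpha)+w_m)}{nr\sqrt\beta}\sqrt{C_{K_m}}\right]+\frac{4\norm{s}_\infty}{\beta n}.
\]
\end{Th}

\emph{Comments.}

1. Taking $r=1$ and the values of $C_{K_m}$ listed in Theorem~\ref{main} gives Theorem~3 of \cite{FLR} for projection kernels, and Theorem~4 of \cite{FLR} for approximation kernels.

2. The version of the exact quantile is left unspecified in \cite{FLR}. It plays no role for single tests or for the power bound above, but it matters for the level of $\Phi_\alpha$. For example, take $f=g=1$ on $[0,1]$, $n=1$, $\alpha=0.05$, and the single kernel $K=1$ with weight $w$. On the event $\{M=2\}$, which has probability $2e^{-2}$, we have $\hat T_K^\e=\pm2$ and $u_\alpha e^{-w}=1/2$. With the smallest quantile the critical value would be $-2$, and the probability of first kind error would be at least $e^{-2}>\alpha$. This is why we use \eqref{largest}.

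\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{signs}}

We argue by induction on $\ell$. If $\ell\leq1$, then $Q_a=0$. Otherwise, let $b$ be the matrix $a$ without its last row and column, and put
\[
L=\sum_{i<\ell}a_{i\ell}\,\e_i,\qquad t=2\sum_{i<\ell}a_{i\ell}^2 .
\]
Since $|a|+|b|\leq1/2$,
\begin{equation}\label{drop}
t=|a|^2-|b|^2\leq\tfrac12\,(|a|-|b|).
\end{equation}
Now $Q_a=Q_b+2\e_\ell L$. Averaging over $\e_\ell$ and using $\cosh x\leq e^{x^2/2}$, we get
\[
\E[e^{Q_a}]=\E[e^{Q_b}\cosh(2L)]\leq\E[e^{Q_b+2L^2}]=e^t\,\E[e^{Q_{a'}}],
\]
where $a'_{ij}=b_{ij}+2a_{i\ell}a_{j\ell}$ for distinct $i,j<\ell$. The triangle inequality gives $|a'|\leq|b|+t$, so \eqref{drop} yields $t+|a'|\leq|a|$. In particular $|a'|\leq1/4$, and the induction hypothesis gives $\E[e^{Q_a}]\leq e^{t+|a'|}\leq e^{|a|}$.

For the second claim, let $q$ be a $(1-\alpha)$ quantile of $Q_a$. If $a=0$, then $q=0$. Otherwise, Markov's inequality and the first claim, applied to $a/(4|a|)$, give
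\[
\alpha\leq\P(Q_a\geq q)\leq\exp\Big(\frac14-\frac q{4|a|}\Big),
\]
which is the stated bound. \qed

\subsection{Proof of Proposition \ref{power}}

We may assume that $\EK>0$. Put $H_{ij}=K(X_i,X_j)\eta_i\eta_j$, $\sigma^2=\sum_{i\neq j\leq M}H_{ij}^2$ and $\gamma=1+4\ln(1/\alpha)$. Proposition~\ref{signs}, applied given $N$, shows that $\hat T_K\leq\gamma\sigma$ whenever the test accepts. Hence
\begin{equation}\label{pointwise}
\EK\,\1\{\Phi_{K,\alpha}=0\}\leq|\hat T_K-\EK|+\gamma\sigma .
\end{equation}

We need the second moments of the two terms on the right. The number of $k$-tuples of distinct indices in $\{1,\dots,M\}$ has mean $\tau^k$, and $M$ is independent of the $H_{ij}$. So \eqref{law} gives
\[
\E[\hat T_K]=\tau^2\E[H_{12}]=\EK,\qquad \E[\sigma^2]=\tau^2\E[H_{12}^2]=n^2B_K .
\]
All products $H_{ij}H_{i'j'}$ are integrable, by Assumption~\ref{H3}. Sorting them by the number of indices that the two pairs share,
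\[
\E[\hat T_K^2]=\tau^4\E[H_{12}H_{34}]+4\tau^3\E[H_{12}H_{13}]+2\tau^2\E[H_{12}^2]
=\EK^2+4n^3A_K+2n^2B_K .
\]
Taking $\LL^2(\P)$-norms in \eqref{pointwise} now gives
\[
\EK\sqrt{\P(\Phi_{K,\alpha}=0)}\leq\sqrt{4n^3A_K+2n^2B_K}+\gamma n\sqrt{B_K}
\leq2n^{3/2}\sqrt{A_K}+(\sqrt2+\gamma)\,n\sqrt{B_K}.
\]
Finally $\sqrt2+\gamma\leq4\ln(2/\alpha)$, because $\sqrt2+1\leq4\ln2$. \qed

\subsection{Proof of Theorem \ref{main}}

Condition \eqref{cond} forces $\norm{K[\delta]}<+\infty$. Suppose that $\P(\Phi_{K,\alpha}=0)>\beta$. Fix $r>0$ and let $\psi=K[\delta]/r$, so that $\EK=n^2r\langle\psi,\delta\rangle$ and $A_K\leq r^2\norm{s}_\infty\norm{\psi}^2$. By Proposition~\ref{power} (or trivially, if $\EK<0$),
\[
2\langle\psi,\delta\rangle
\leq4\norm{\psi}\sqrt{\frac{\norm{s}_\infty}{\beta n}}+\frac{8\ln(2/\alpha)}{nr\sqrt\beta}\sqrt{C_K}
\leq\norm{\psi}^2+\frac{4\norm{s}_\infty}{\beta n}+\frac{8\ln(2/\alpha)}{nr\sqrt\beta}\sqrt{C_K}.
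\]
Since $\norm{\delta}^2=\norm{\delta-\psi}^2+2\langle\psi,\delta\rangle-\norm{\psi}^2$ and $r$ is arbitrary, this contradicts \eqref{cond}.

The three values of $C_K$ all follow from
\[
B_K\leq\norm{s}_\infty\int_\X\norm{K(x,\cdot)}^2s(x)\,d\nu_x .
\]
For a projection kernel, Parseval's identity gives $\norm{K(x,\cdot)}^2=\sum_\lambda\varphi_\lambda^2(x)$. The integral is then at most $\norm{s}_\infty D$ in the first case, and at most $\norm{s}_1D$ in the second. For an approximation kernel, $\norm{K(x,\cdot)}^2=\norm{k}^2/\prod_ih_i$. \qed

\subsection{Proof of Theorem \ref{rkhs}}

Let $\rho=\norm{m_f-m_g}_{\HK}$ and $V=\kappa_0\norm{s}_1$. The Cauchy--Schwarz inequality in $\HK$ gives $K[\delta]^2\leq\kappa_0\rho^2$ and $|K|\leq\kappa_0$, so $A_K\leq V\rho^2$ and $B_K\leq V^2$. If $\P(\Phi_{K,\alpha}=0)>\beta$, then Proposition~\ref{power} yields
\[
2\rho^2\leq4\rho\sqrt{\frac V{\beta n}}+\frac{8\ln(2/\alpha)V}{n\sqrt\beta}
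\leq\rho^2+\frac Vn\left(\frac4\beta+\frac{8\ln(2/\alpha)}{\sqrt\beta}\right),
\]
contrary to the hypothesis. \qed

\subsection{Proof of Theorem \ref{oracle}}

By \eqref{largest}, $t>q^{(N)}_{m,1-v}$ if and only if $\P(\hat T^\e_{K_m}\geq t\mid N)<v$. This inequality is strict, so as $u\uparrow u_\alpha$ the event defining $G(u)$ increases to the event defining $G(u_\alpha)$. Hence $G(u_\alpha)\leq\alpha$. Under $(H_0)$, the signs $(\eta_i)$ and $(\e_i)$ have the same law given $N$, so $\P(\Phi_\alpha=1\mid N)=G(u_\alpha)\leq\alpha$.

The union bound gives $G(\alpha)\leq\alpha\sum_me^{-w_m}\leq\alpha$, so $u_\alpha\geq\alpha$. Therefore $\Phi_\alpha\geq\Phi_{K_m,\alpha e^{-w_m}}$ for every $m$, the single tests being built with the same quantiles. By hypothesis, one of these single tests satisfies \eqref{cond}, and Theorem~\ref{main} concludes. \qed

\medskip

\emph{Comment on the constants.} The threshold $1/4$ was chosen for readability. For $c>0$ and $|a|\leq c/(2+2c)$, inequality \eqref{drop} becomes $(1+1/c)\,t\leq|a|-|b|$. Then $t+c|a'|\leq c|a|$, and the same induction gives $\E[e^{Q_a}]\leq e^{c|a|}$. So one may take $\gamma=c+(2+2/c)\ln(1/\alpha)$ in \eqref{pointwise}. With $c=1+\sqrt2$, the factor $8\ln(2/\alpha)$ in our theorems can be replaced by
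\[
2(\sqrt2+\gamma)=2+4\sqrt2+4\sqrt2\ln(1/\alpha)\leq4+4\sqrt2\ln(2/\alpha),
\]
which is the factor in \eqref{condFLR} for $\kappa=2$. In \cite{FLR}, $\kappa$ enters as a constant such that $\P(|Q_a|\geq\kappa|a|\ln(2/\alpha))\leq\alpha$ for all $a\neq0$ and all $\alpha$. Any such constant is at least $2$. Indeed, if all off-diagonal entries equal $1$ and $\ell\to\infty$, then $Q_a/|a|$ converges in law to $Z^2-1$ with $Z$ standard normal, whose $(1-\alpha)$ quantile is equivalent to $2\ln(1/\alpha)$ as $\alpha\to0$. The present argument thus loses nothing in the constants.

\begin{thebibliography}{99}

\bibitem{Bonami} A. Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{CK} A. Cortinovis and D. Kressner. On randomized trace estimates for indefinite matrices with an application to determinants. arXiv:2005.10009.

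\bibitem{PG} V. H. de la Pe\~na and E. Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.

\bibitem{FLR} M. Fromont, B. Laurent and P. Reynaud-Bouret. The two-sample problem for Poisson processes: adaptive tests with a non-asymptotic wild bootstrap approach. \emph{Ann. Statist.} 41 (2013), 1431--1461. Statement numbers refer to arXiv:1203.3572.

\bibitem{Gretton} A. Gretton, K. M. Borgwardt, M. J. Rasch, B. Sch\"olkopf and A. Smola. A kernel two-sample test. \emph{J. Mach. Learn. Res.} 13 (2012), 723--773.

\bibitem{HS} O. Hagrass and B. K. Sriperumbudur. Regularization vs.\ convolution in kernel-based hypothesis testing. arXiv:2611.06778.

\bibitem{HW} D. L. Hanson and F. T. Wright. A bound on tail probabilities for quadratic forms in independent random variables. \emph{Ann. Math. Statist.} 42 (1971), 1079--1083.

\bibitem{KBW} I. Kim, S. Balakrishnan and L. Wasserman. Minimax optimality of permutation tests. \emph{Ann. Statist.} 50 (2022), 225--251. arXiv:2003.13208.

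\bibitem{Kingman} J. F. C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{Major} P. Major. A multivariate version of Hoeffding's inequality. \emph{Electron. Commun. Probab.} 11 (2006), 220--229.

\bibitem{RV} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18 (2013), no.~82, 1--9.

\bibitem{Schrab} A. Schrab, I. Kim, M. Albert, B. Laurent, B. Guedj and A. Gretton. MMD aggregated two-sample test. \emph{J. Mach. Learn. Res.} 24 (2023), no.~194, 1--81.

\bibitem{Skorski} M. Sk\'orski. A sharp Hanson--Wright inequality by diagonal tilting. arXiv:2612.51047.

\bibitem{Ziemann} I. Ziemann. An elementary proof of the Hanson--Wright inequality. arXiv:2509.00881.

\end{thebibliography}

\end{document}
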